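# Stacking effects on the structure of large Lennard-Jones clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structural phase diagrams for Lennard-Jones clusters have been built from icosahedra, decahedra and single crystals. We let the stacking sequence of a close-packed cluster vary together with its shape, and find a further phase. The surface energy is that of the unrelaxed lattice with interactions of all ranges. Temperature enters through the bulk free energy $\Delta$ per atom of the hcp crystal relative to fcc. For this model we prove that twin planes near the equator of the fcc Wulff shape lower its surface energy. As a result, for large $N$ and $0<\Delta N^{1/3}<0.2\epsilon$, neither fcc, hcp nor any other periodic stacking is optimal, and the optimal clusters contain finite fractions of both cubic and hexagonal layers. The fcc crystal is recovered above a finite value of $\Delta N^{1/3}$. With a harmonic estimate of $\Delta(T)$, the fcc cluster is unstable along the whole decahedral-to-fcc line of Doye and Calvo.

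## I. Introduction

The structure of a large cluster is set by a balance between its interior and its surface. Doye and Calvo [1] showed that vibrational entropy shifts this balance, and summarized the outcome for Lennard-Jones (LJ) clusters in a size–temperature phase diagram. It has icosahedral, decahedral and face-centred cubic (fcc) regions. The last begins at 213 000 atoms at zero temperature and at 6 670 000 atoms at the melting point.

Such a diagram depends on which structures are allowed to compete. In Ref. [1] the close-packed clusters are all fcc single crystals. Its authors noted that twinned and hexagonal close-packed (hcp) clusters can be lower in energy, but left them out because the differences are small.

Some particular competitors have been examined. Raoult *et al.* found that twinning can lower the energy of an fcc cluster [2], and Krainyukova reported that hcp clusters become favourable at large sizes at zero temperature [3]. For sticky spheres, Cicalese, Kreutz and Leonardi proved that fcc has a lower surface energy than hcp [4]. The idea that side facets can favour hexagonal stacking is familiar from semiconductor nanowires [5].

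The bulk is better understood. The static hcp crystal lies $8.7\times10^{-4}\epsilon$ per atom below fcc [6], and vibrations reverse this order at $T_0\approx0.3$–$0.35\,\epsilon k^{-1}$ [7]. The free energies of other stackings are very nearly linear in their fraction of hexagonal layers, so the bulk selects one of the two extremes [8].

Here we show that a cluster behaves differently. Its equator favours twin planes, whereas its poles follow the bulk preference. Above $T_0$ these preferences conflict, and a mixed structure beats every fcc cluster, every hcp cluster and every cluster with a bounded number of parallel twin planes. In Section II we calculate the effect of a twin plane on the surface energy. In Section III we compare all stackings and shapes, and revise the close-packed part of the phase diagram. Finally, in Section IV we consider the limitations of the model and the comparison with experiment.

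## II. Twin planes

We measure energies in units of the well depth $\epsilon$, and lengths in units of the nearest-neighbour distance of the static fcc crystal. The pair potential is then $-J$, where

$$J(r)=C_6r^{-6}-C_{12}r^{-12},\qquad C_6=2L_6/L_{12}=2.38280,\quad C_{12}=C_6^2/4=1.41943. \tag{1}$$

Here $L_6=14.45392$ and $L_{12}=12.13188$ are the fcc lattice sums [9]. Note that $J>0$ for $r\ge1$.

A close-packed cluster is a finite set of sites in a stack of triangular layers. Each layer has density $\rho=2/\sqrt3$, and the spacing is $h=\sqrt{2/3}$. Layer $k$ occupies $\Lambda+s_k\mathbf a$, where $\Lambda$ is the triangular lattice, $\mathbf a$ points to a hollow site, and $s_{k+1}-s_k=\pm1$. It is a twin (hexagonal) layer if $s_{k+1}=s_{k-1}$, and a cubic layer otherwise.

We write $J_j(\mathbf R)$ for a bond with lateral vector $\mathbf R$ between layers $j$ apart, and $U_j$ for its sum over a layer in the fcc crystal. For $j\ge2$ the attractive and repulsive sums are close to the integrals $9.7243/j^4$ and $7.8203/j^{10}$. By Poisson summation, a layer sum of $r^{-2\nu-2}$ at distance $z$ differs from its integral by a relative amount of at most

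$$\sum_{\mathbf G\ne0}\frac{2}{\Gamma(\nu)}\Big(\frac{Gz}{2}\Big)^{\nu}K_\nu(Gz), \tag{2}$$

where $\mathbf G$ runs over the reciprocal lattice and $G\ge4\pi/\sqrt3$. At $z=2h$ this is below 0.13%, 1.3% and 2.6% for $r^{-6}$, $r^{-10}$ and $r^{-12}$. For $z\ge3h$ it is below $7\times10^{-6}$ for $r^{-6}$ and $4\times10^{-4}$ for $r^{-12}$.

This weak dependence on registry is the origin of the static hcp–fcc difference, and we count it in the bulk term. We therefore rescale the bonds between any two layers so that their sum is $U_j$. The factor is exactly 1 in fcc and for adjacent layers. It is 0.9986 for $j=2$ across a twin layer, and otherwise within $2\times10^{-5}$ of 1. Our free energy is

$$F=Nf_{\rm fcc}(T)+\Delta(T)N_t+B,\qquad B=\tfrac12\sum_{\text{occupied }x}\ \sum_{\text{empty }y}J_{xy}, \tag{3}$$

where $N_t$ is the number of atoms in twin layers. The linear bulk term follows Ref. [8].

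We build clusters by keeping the sites of layer $k$ that lie in a plane region $S_k$. Average over a common lateral translation of these regions. The number of broken bonds of vector $\mathbf R$ between layers $k$ and $k'$ is then $\rho$ times the area of the symmetric difference of $S_k$ and $S_{k'}-\mathbf R$. Some translation does at least as well as the average. An $O(N^{2/3})$ shortfall of atoms can be made up by a separate lump at a cost $O(N^{4/9})$.

For an fcc body of large scale $L$, this gives $B\simeq(\rho/2h)L^2\oint\gamma\,dS$, where

$$\gamma(\mathbf p,q)=\Phi_Z(\mathbf p)+\sum_{j\ge1}\sum_{\mathbf R}J_j(\mathbf R)\,|\mathbf p\cdot\mathbf R+qjh|,\qquad \Phi_Z(\mathbf p)=\tfrac12\sum_{\mathbf R\in\Lambda\setminus0}J(R)\,|\mathbf p\cdot\mathbf R|. \tag{4}$$

The Wulff shape $W$ is the convex body with support function $\gamma$ [10]. Let $N_W=\rho|W|/h$. The cluster $LW$ has $N\simeq N_WL^3$ atoms and $B\simeq\frac32N_WL^2=b_{\rm fcc}N^{2/3}$, with $b_{\rm fcc}=\frac32N_W^{1/3}$.

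We need some dimensions of $W$. Each $\{111\}$ facet is a copy of the plane region $Z$ with support function $\Phi_Z$. It is centred at a distance $H=ch$ from the origin, where $c=\sum_j jU_j$. Subtracting the binding energy of one layer from that of the crystal gives $\sum_jU_j=8.6102-3.3310$. The integrals above give $\sum_j(j-1)U_j=1.156\pm0.002$. Together with Eq. (2), these give

$$6.43<c<6.44,\qquad U_1>4.47,\qquad \sum_jj(j-1)U_j<4.32. \tag{5}$$

Let $\Phi_Z$ equal $\sqrt3\phi/2$ perpendicular to a close-packed row and $\sigma$ along it. The shells in Table I give $\phi>2.567$ and $\sigma>2.46$.

**Table I.** In-plane shells and the coefficients of $J$ in $\phi$ and $\sigma$.

| $r^2$ | $J$ | $\phi$ | $\sigma$ |
|---|---|---|---|
| 1 | 0.963366 | 2 | 2 |
| 3 | 0.086305 | 4 | 3 |
| 4 | 0.036885 | 4 | 4 |
| 7 | 0.006935 | 12 | 10 |
| 9 | 0.003266 | 6 | 6 |
| 12 | 0.001378 | 8 | 6 |
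| 13 | 0.001084 | 16 | 14 |
| 16 | 0.000582 | 8 | 8 |
| 19 | 0.000347 | 20 | 16 |
| 21 | 0.000257 | 20 | 18 |

Let $S$ be the equatorial section of $W$. The six inclined $\{111\}$ planes confine it to a regular hexagon of side $c$. The equator crosses each of these facets at a distance $c/(2\sqrt3)$ from its centre.

The hexagon circumscribing $Z$ has side $\phi$, and $Z$ touches each side over at least $J(1)$ on either side of the midpoint. The chord ends at a distance $c/3-\phi/2<J(1)$ from such midpoints, so its length is

$$l=2\phi-c/3>2.987. \tag{6}$$

The corners of the equatorial hexagon point along $\langle110\rangle$ and are cut off to a depth $c-\gamma_{110}$. By the triangle inequality every bond contributes non-negatively to this depth. The second and third fcc shells contribute $J(\sqrt2)+2J(\sqrt3)>0.448$. Hence

$$A\equiv\rho|S|<3c^2-12(0.448)^2<122.1. \tag{7}$$

Finally, $Z$ contains a regular hexagon of side 2.46. So $W$ contains the truncated cuboctahedron that is the Wulff shape for first- and second-neighbour bonds $J'=1.23$ and $J''=0.913$. Its volume is a sum of determinants over triples of bonds, which gives

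$$N_W\ge128J'^3+336J'^2J''+192J'J''^2+32J''^3>923. \tag{8}$$

We now introduce twin planes by folding the Wulff cluster. Take any walk $y_k$ with steps $\pm1$, and let layer $k$ be a copy of layer $y_k$ of $LW$, with the same registry and outline. Every reversal of the walk is a twin plane. Bonds within a layer or between adjacent layers are just as in the fcc cluster. Only the longer bonds feel the fold.

At a point of the equator with outward normal $\mathbf n$, let the sections just above move outwards by $t$ per layer. By convexity, this rate exists almost everywhere and defines a supporting plane of $W$. Applying that plane to the two poles gives $|t|\le1$. On the facets $t^2=1/12$.

Two layers near the equator with $y_{k+j}-y_k=m$ have a broken-bond energy per unit length of edge $\rho\Psi_j(m)/2$, where

$$\Psi_j(m)=\sum_{\mathbf R\in\Lambda+m\mathbf a}J_j(\mathbf R)\,|\mathbf R\cdot\mathbf n-mt|. \tag{9}$$

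Without a fold $m=j$, and $\Phi_Z(\mathbf n)+\sum_j\Psi_j(j)$ is the support function of $S$. An isolated fold therefore lowers $B$ by $gL$, where

$$g=\frac\rho2\oint_{\partial S}\tau\,dl,\qquad \tau=\sum_{i,i'\ge1}\big[\Psi_{i+i'}(i+i')-\Psi_{i+i'}(i-i')\big]. \tag{10}$$

The sum converges because $\Psi_j=O(j^{-3})$. Physically, the long bonds see a zigzag surface as nearly flat, so they do not pay for its full area.

To bound $\tau$, consider first the attraction without the rescaling factors. We use the reflection positivity of power laws [11]. The planar Fourier transform at wavenumber $\eta$ is

$$\hat J_j(\eta)=\frac{\pi C_6}{12}\int_0^\infty\frac{x^4\,dx}{\kappa}\,e^{-jh\kappa},\qquad \kappa=\sqrt{x^2+\eta^2}.$$

Substituting $|d|=(2/\pi)\int_0^\infty(1-\cos\xi d)\,\xi^{-2}d\xi$ and applying Poisson summation gives

$$\tau_{\rm att}=\frac{2\rho}{\pi}\int_0^\infty\frac{d\xi}{\xi^2}\sum_{\mathbf G}\big[Q(|\mathbf G-\xi\mathbf n|,\mathbf G\cdot\mathbf a-\xi t)-Q(G,\mathbf G\cdot\mathbf a)\big], \tag{11}$$

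where

$$Q(\eta,\vartheta)=2\sum_{i,i'\ge1}\hat J_{i+i'}(\eta)\sin i\vartheta\,\sin i'\vartheta=\frac{\pi C_6}{24}\int_0^\infty\frac{x^4\sin^2\vartheta\;dx}{\kappa\,(\cosh h\kappa-\cos\vartheta)^2}\ge0. \tag{12}$$

The $\mathbf G=0$ term is Eq. (10) with the layer sums replaced by integrals. In that case

$$\Psi_j(m)=3.9699\,j^{-3}f(vm^2/j^2),\qquad f(v)=\frac{1+2v}{\sqrt{1+v}},\qquad v=\tfrac32t^2.$$

The function $f$ is concave and $|f''|$ is decreasing. Expanding about $v$ and summing over $i$ and $i'$ gives

$$\tau_{\mathbf G=0}\ge3.9699\Big\{\tfrac23[\zeta(2)-\zeta(4)]\,vf'(v)+\tfrac4{15}[\zeta(2)-\zeta(6)]\,v^2|f''(v)|\Big\}. \tag{13}$$

This exceeds 0.2636 on the facets, where $v=1/8$, and is at least $1.6t^2$ everywhere.

Three corrections remain. Firstly, there are the terms with $\mathbf G\neq0$. These are non-negative if $\sin\mathbf G\cdot\mathbf a=0$. Otherwise $\sin^2\mathbf G\cdot\mathbf a=3/4$, and we pair $\mathbf G$ with $-\mathbf G$, which averages over $\pm\xi$.

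For $|\xi|\le2/3$ we have $\kappa>6.5$, $|\kappa'|\le1$ and $0\le\kappa''\le1/\kappa$, where primes denote $\xi$-derivatives. The second derivative of the logarithm of the denominator in Eq. (12) is therefore less than 1.8. The geometric mean of the two factors $\sin^2\vartheta$ is $\frac34-\sin^2\xi t$. By the arithmetic–geometric mean inequality, the average of $Q$ is at least $1-9\xi^2/4$ times its value at $\xi=0$.

For larger $\xi$ we use only $Q\ge0$. Since $\int_0^\infty\min(9/4,\xi^{-2})\,d\xi=3$, these terms total at least $-6D/\pi$, where $D=\rho\sum_{\mathbf G}Q(G,\mathbf G\cdot\mathbf a)$. This $D$ is the attractive energy gained per site by a bulk twin plane. Layer sums in different registries differ by at most $3/2$ times the bound (2), so $D<1.2\times10^{-3}$. The correction is thus less than 0.0023.

Secondly, the repulsion lowers $\tau$ by at most $\sum_j(j-1)\Psi_j^{\rm rep}(j)$. By threefold symmetry $\mathbf R\cdot\mathbf n$ has zero mean, and its square averages to $(r^2-j^2h^2)/2$. The Cauchy–Schwarz inequality and Eq. (2) then bound the loss by

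$$1.026\times7.8203\,[\zeta(8)-\zeta(9)]\sqrt{0.1+t^2}<0.0167\sqrt{0.1+t^2}.$$

Thirdly, the rescaling increases $\tau$ for $j=2$. For $j\ge3$ it changes $\tau$ by less than $2\times10^{-4}$, because $\Psi_j\le2jU_j$.

Altogether $\tau>0.253$ on the facets and $\tau>-0.008$ elsewhere. The perimeter of $S$ is at most $6c$, so

$$g>2\sqrt3\,\big[0.253\,l-0.008\,(c-l)\big]>2.52. \tag{14}$$

## III. Structural phase diagrams

The bulk and surface effects of stacking compete when $\lambda=\Delta N^{1/3}$ is of order one. We therefore let $N\to\infty$ at fixed $\lambda$ and consider

$$\mathcal F=F-Nf_{\rm fcc}=B+\lambda N^{-1/3}N_t.$$

We call clusters optimal if $\mathcal F$ is within $o(N^{2/3})$ of its infimum over all stackings and all shapes. From Eqs. (7), (8) and (14),

$$\lambda_1\equiv\frac{N_W^{1/3}g}{A}>\frac{9.73\times2.52}{122.1}>0.2. \tag{15}$$

We shall prove the following.

1. For $\lambda<\lambda_1$, optimal clusters lie below every fcc cluster by an amount of order $N^{2/3}$. A finite fraction of their atoms is in twin layers, and they have at least of order $N^{1/3}$ twin planes.
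2. For $\lambda>0$ and any fixed periodic stacking other than fcc, optimal clusters lie below every cluster with that stacking by an amount of order $N^{2/3}$. A finite fraction of their atoms is in cubic layers.
3. There is a finite $\lambda_2$ such that the fcc Wulff cluster is optimal for $\lambda\ge\lambda_2$.

In particular, no periodic stacking is optimal for $0<\lambda<0.2$. We first construct two competitors, and then derive a lower bound.

The first competitor has a twinned belt. Let the walk $y_k$ rise to zero, oscillate between $0$ and $w$ for $M$ steps, and then continue upwards. This inserts $M$ layers and $M/w$ twin planes at the equator.

Each twin lowers $B$ by $g_wL$. Pairs of layers with $j\le w$ straddle at most one fold, and $\Psi_j=O(j^{-3})$, so $g_w=g+O(1/w)$. Apart from this gain, each inserted layer costs $AL$, because the integral of the support function of $S$ around its boundary is $2|S|$. The ends of the belt contribute only $O(L)$. With $x=MA/(LN_W)$, we obtain

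$$\frac{\mathcal F}{N^{2/3}}\to N_W^{1/3}\,\frac{\frac32+x-xg_w/(wA)}{(1+x)^{2/3}}+\frac{\lambda x}{w(1+x)}. \tag{16}$$

At $x=0$ this equals $b_{\rm fcc}$, and its slope is $(\lambda-N_W^{1/3}g_w/A)/w$. If $\lambda<\lambda_1$, the slope is negative for a sufficiently large fixed $w$. A belt of macroscopic thickness therefore lowers the coefficient of $N^{2/3}$.

The second competitor has an fcc cap. Consider a stacking $s$ with period $P$ and a fraction $\theta_s>0$ of twin layers. Its surface tension is given by the cell formula [4,12]

$$\gamma_s(\mathbf p,q)=\Phi_Z(\mathbf p)+\min_\psi\frac1P\sum_{k=1}^P\sum_{j\ge1}\sum_{\mathbf R}J_j(\mathbf R)\,|\mathbf p\cdot\mathbf R+qjh+\psi_{k+j}-\psi_k|, \tag{17}$$

where $\psi$ has period $P$. This tension is attained on each face of a polyhedron by shifting the edges of the layers according to $\psi$, and on other convex bodies by approximation.

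Define $W_s$, $N_s$ and $b_s=\frac32N_s^{1/3}$ as for fcc. The Wulff cluster then has $\mathcal F\simeq(b_s+\lambda\theta_s)N^{2/3}$. Jensen's inequality gives $\gamma_s\ge\Phi_Z(\mathbf p)+H|q|$, with equality at $\mathbf p=0$. Hence $W_s$ contains $Z\times[-H,H]$, and it has a flat top $Y\supset Z$ at height $H$.

On $Y$ we place a thin fcc frustum, cut from a shallow cone with base $Y$. Its sides have normals $(\mathbf n,q)$ with $q$ large. From Eq. (4), $\gamma(\mathbf n,q)-\Phi_Z(\mathbf n)-Hq\to0$ uniformly as $q\to\infty$.

The terms $Hq$ and the new top together cost exactly as much as the facet that was covered. The remaining cost is controlled by $\oint_{\partial Y}\Phi_Z\,dl\le2|Y|$. If the cap increases the number of atoms by a fraction $x$, then

$$\frac{\mathcal F}{N^{2/3}}\le N_s^{1/3}\,\frac{\frac32+(1+\delta)x}{(1+x)^{2/3}}+\frac{\lambda\theta_s}{1+x}+O(x^2)+o(1), \tag{18}$$

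where $\delta$ is arbitrarily small for a sufficiently shallow cone. The slope at $x=0$ is $\delta N_s^{1/3}-\lambda\theta_s$, which can be made negative for any $\lambda>0$.

We now need a lower bound valid for arbitrary shapes. Fix a periodic stacking $s$, which may be fcc. Suppose that a cluster with $B=O(N^{2/3})$ is divided into slabs, each stacked as a piece of $s$ or of $-s$. Let $N_0$ be the number of atoms in the lowest layers of the slabs. We claim that

$$B\ge b_sN^{2/3}\big(1-C_sN_0/N\big)-o(N^{2/3}), \tag{19}$$

where $C_s$ depends only on $s$. Below, $C$ and $C_s$ denote constants that may change from line to line.

We begin with a one-dimensional problem. Assign real numbers $\psi_k$ to the $w$ layers of a slab, fix $|\alpha|<1$, and define

$$E=w\Phi_Z(\mathbf p)+\sum_{k<k'}\sum_{\mathbf R}J_{k'-k}(\mathbf R)\big[\,|\mathbf p\cdot\mathbf R+\psi_{k'}-\psi_k|+\alpha(\psi_{k'}-\psi_k)\big].$$

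The function $\omega(d)=|d|+\alpha d$ is non-negative and subadditive. A pair of layers $j$ apart, with difference $d$, contributes between $U_j\omega(d)$ and $U_j\omega(d)+CjU_j|\mathbf p|$.

Take a minimizer of $E$, and let $\omega^*$ be the largest value of $\omega$ on its increments $\psi_{k+1}-\psi_k$. Setting that increment to zero cannot lower $E$. At most $j$ pairs of range $j$ contain it, so

$$U_1\omega^*\le\omega^*\sum_jj(j-1)U_j+C|\mathbf p|.$$

Equation (5) now gives $\omega^*\le C|\mathbf p|$, uniformly in $\alpha$ and $w$.

Next repeat the slab periodically. Join the copies with zero increments, adding fewer than $P$ layers at each join to preserve the stacking. This costs at most $C_s|\mathbf p|$ per copy. By convexity we may average over translations by $P$ layers. The energy per layer is therefore at least

$$\Phi_\alpha(\pm\mathbf p),\qquad \Phi_\alpha(\mathbf p)=\inf_q\,[\gamma_s(\mathbf p,q)+\alpha Hq],$$

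where the sign is that of $\pm s$. Here $\Phi_\alpha$ is the support function of the section of $W_s$ at height $-\alpha H$. Since $E\ge0$ and $\Phi_\alpha\ge\Phi_Z\ge|\mathbf p|$, we conclude that

$$E\ge(w-C_s)_+\,\Phi_\alpha(\pm\mathbf p), \tag{20}$$

where $(d)_+=\max(d,0)$. This extends to $\alpha=\pm1$ by continuity.

Returning to the cluster, we also cut the slabs at every $w_0$th layer. The offset can be chosen so that $N_0$ grows by at most $N/w_0$. Let layer $k$ contain $n_k$ atoms. Let $u_k$ be the indicator function of their hexagonal cells, convolved in the plane with a smooth probability density of width $\ell$.

Broken nearest-neighbour bonds control both the perimeters of the layers and the differences between successive layers. Therefore

$$\sum_k|n_{k+1}-n_k|\le CB,\qquad \sum_k\Big(n_k-\rho\!\int u_k^2\Big)\le C\ell B,$$

$$\sum_k\int\big(|\nabla^2u_k|+|\nabla(u_{k+1}-u_k)|\big)\le CB/\ell, \tag{21}$$

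where $\nabla^2$ denotes the Hessian. Also, the number of broken bonds of vector $\mathbf R$ between layers $k$ and $k'$ is at least $\rho\int|u_{k'}(\mathbf x+\mathbf R)-u_k(\mathbf x)|\,d^2x$.

Give slab $I$, of thickness $w_I$, a number $\alpha_I\in[-1,1]$ that increases with height. For every pair $k<k'$ with $k$ in $I$, add to $2B$ and subtract again the quantity $\alpha_IU_{k'-k}(n_{k'}-n_k)$. If the layers lie in different slabs, their broken bonds plus the added term are non-negative, and we discard them.

Within a slab, expand to first order in $\mathbf R$ and replace each gradient by that of the lowest layer, $\nabla u_I$. By Eq. (21) and the convergence of $\sum Jr^2$, the total error is $O(w_0B/\ell)$. The remaining integrand is $E$, with $\mathbf p=\nabla u_I$ and $\psi_k=u_k$.

We apply Eq. (20) and the planar Wulff inequality [13]. In functional form, this states that $\int\Phi(\nabla u)\ge2|K|^{1/2}\|u\|_2$ when $\Phi$ is the support function of a convex set $K$. We sum the subtracted terms by parts, using $\sum j^2U_j<\infty$. This gives

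$$2B\ge\sum_I\Big[2(w_I-C_s)_+\sqrt{A(\alpha_I)\mu_I}+c\,(\alpha_I-\alpha_{I-1})\mu_I\Big]-O(w_0B/\ell)-O\big(B\max_I(\alpha_I-\alpha_{I-1})\big). \tag{22}$$

Here $\mu_I=\rho\int u_I^2$, and $A(\alpha)$ is $\rho$ times the area of the section of $W_s$. The function $A$ is continuous and positive on $[-1,1]$, and $c\int_{-1}^1A\,d\alpha=N_s$.

Following Knothe's method of matching volumes [14], we choose the $\alpha_I$ so that

$$c\int_{-1}^{\alpha_I}A\,d\alpha=\beta^3\sum_{I'\le I}w_{I'}\mu_{I'},\qquad \beta^3=N_s\Big/\sum_Iw_I\mu_I.$$

Equation (21) gives $\sum_Iw_I\mu_I=N-O(N^{2/3})$ and $\mu_I=O(N^{2/3})$. The increments of $\alpha$ are thus $O(N^{-1/3})$, and

$$c(\alpha_I-\alpha_{I-1})=[1+o(1)]\,\beta^3w_I\mu_I/A(\alpha_I).$$

Since $2\sqrt{A\mu}+\beta^3\mu^2/A\ge3\beta\mu$, the sum in Eq. (22) is at least $[3-o(1)]\,\beta\sum_I(w_I-C_s)_+\mu_I$. Also $\sum_I\mu_I\le N_0+N/w_0$. Letting $N$, then $\ell$, then $w_0$ tend to infinity proves Eq. (19).

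The three statements now follow. Taking $s$ to be fcc and cutting at every twin layer gives

$$\mathcal F\ge b_{\rm fcc}N^{2/3}+(\lambda-\lambda_2)N^{-1/3}N_t-o(N^{2/3}),\qquad \lambda_2=C_{\rm fcc}b_{\rm fcc}. \tag{23}$$

This proves the third statement. Combined with Eq. (16) it proves the first, since no layer holds more than $O(N^{2/3})$ atoms.

With no cuts, Eq. (19) shows that the Wulff cluster is the best for each periodic stacking, and Eq. (18) improves on it. Lastly, take $s$ to be hcp and cut at every cubic layer. Then a cluster with only $o(N)$ atoms in cubic layers cannot beat the hcp Wulff cluster, and so is not optimal for $\lambda>0$. This completes the second statement.

We can now place these results on the size–temperature plane. Below $T_0$ we have $\Delta<0$, and there is no fcc region. Above $T_0$, the fcc region begins at a size $N_{\rm fcc}$ that satisfies

$$\big(0.2/\Delta\big)^3<N_{\rm fcc}\le\big(\lambda_2/\Delta\big)^3. \tag{24}$$

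Smaller close-packed clusters, with $N<(0.2/\Delta)^3$, have mixed stacking. If $\Delta$ vanishes linearly, $N_{\rm fcc}$ diverges as $(T-T_0)^{-3}$. Its lower bound falls on heating, whereas the fcc boundary of Ref. [1] rises.

In the classical harmonic approximation $\Delta=8.7\times10^{-4}(T/T_0-1)$. Table II uses the round value $T_0=1/3$.

**Table II.** Lower bound on the size at which the fcc region begins. The bulk melting point is about 0.69.

| $kT/\epsilon$ | $\Delta/\epsilon$ | $N_{\rm fcc}$ exceeds |
|---|---|---|
| below $1/3$ | negative | no fcc region |
| 0.40 | $1.7\times10^{-4}$ | $1.5\times10^9$ |
| 0.50 | $4.4\times10^{-4}$ | $9\times10^7$ |
| 0.60 | $7.0\times10^{-4}$ | $2.3\times10^7$ |
| 0.69 | $9.3\times10^{-4}$ | $9\times10^6$ |

The decahedral-to-fcc line of Ref. [1] never exceeds $6.67\times10^6$ atoms. It therefore lies in the region where fcc is unstable whenever $\Delta<1.06\times10^{-3}$. For $T_0=1/3$ this covers the whole line, and for $T_0=0.30$ it covers all temperatures below 0.66. On that part of the line, a twinned cluster is lower in free energy than both of the structures whose coexistence defines it.

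## IV. Discussion

The close-packed part of the phase diagram cannot be described by a contest between single crystals. It has long been known that a twin plane can be favourable [2]. We have shown that this line effect accumulates, so that the optimal clusters contain a macroscopic number of twin planes even when the bulk prefers fcc. The gain comes from bonds that span more than one layer spacing, and so Eq. (10) vanishes for sticky spheres.

The energies involved are large compared with $kT$. For $N=10^6$, where $L\approx10$, one equatorial twin plane lowers the surface energy by about $25\epsilon$. At $kT=0.5\epsilon$ its bulk cost is only about $5\epsilon$.

Several qualifications should be kept in mind. Firstly, our proofs concern the free energy of Eq. (3), which omits surface relaxation and surface entropy. These would change $\lambda_1$. We expect its sign to survive, because the static gain is about $0.15\epsilon$ per atom along the facet edges of a twin plane, but we have not proved this. Quantum effects in the bulk [15] enter simply by changing $\Delta$.

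Secondly, the results hold to order $N^{2/3}$. Table II applies them at finite sizes and uses an approximate $\Delta(T)$, so it is a coarse-grained prediction, like the diagram that it amends.

Thirdly, we have not determined the optimal sequence of twin planes. Our competitors suggest a twinned belt between fcc caps. The constant $\lambda_2$ is far from sharp, and we have not calculated how far the decahedral region recedes. Nor have we considered non-parallel twin planes, although allowing them could not restore the fcc cluster where it is already beaten.

Large argon clusters have repeatedly been found to contain both cubic and hexagonal stacking [16,17]. Such mixtures have been read as a sign that the clusters are out of equilibrium [1], and growth kinetics may well set the observed proportions. However, mixed stacking is not in itself evidence of kinetic trapping. When the bulk preference for fcc is of order $10^{-3}\epsilon$ per atom, the model predicts mixed stacking at equilibrium for close-packed clusters of up to millions of atoms.
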